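\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\varkappa}
\renewcommand{\phi}{\varphi}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Sharp covering by coset progressions]%
  {Sharp covering by coset progressions \\ for every doubling coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $\tau\ge2$ and $d=\lfloor\log_2\tau\rfloor$, and let $A$ be a finite subset
of an abelian group with $|2A|\le\tau|A|$. We show that $A$ is covered by
boundedly many translates either of a coset progression of rank $d-1$ and size
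$O(|A|)$, or of a coset progression of rank $d$, the translates in the latter
case having total size at most $(c(\tau)+\eps)|A|$. The function $c$ is
explicit and best possible for every $\tau$, and $c(\tau)<2d+2$.

For $\tau<3$ we have $c(\tau)=\tau-1$, the constant in Lev's theorem on groups
with moderate torsion. Our result is an asymptotic extension of that theorem to
all doubling coefficients. We also find the exact doubling threshold for an
efficient covering by $s$ parallel coset progressions of rank one; for $s=1$ it
is Lev's threshold.
\end{abstract}

\maketitle

\section{Introduction and summary of results}\label{s:intro}

Let $G$ be an abelian group. For $A,B\seq G$ we write
$A+B:=\{a+b\colon a\in A,\ b\in B\}$ and $2A:=A+A$; if $A$ is finite and
nonempty, then $|2A|/|A|$ is its \emph{doubling coefficient}. A \emph{coset
progression of rank $d$} is a set
  $$ Q=\{x_1g_1+\dots+x_dg_d\colon x_j\in\Z,\ 0\le x_j<l_j\}+K, $$
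where $g_j\in G$, the $l_j$ are positive integers, and $K\le G$ is finite. It
is \emph{proper} if $|Q|=l_1\cdots l_d|K|$. The coset progressions of rank $0$
are the finite subgroups.

Freiman's $(3n-3)$-theorem \cite{b:f} places a set of integers with doubling
coefficient below $3$ in a short arithmetic progression. Lev carried it over to
groups with torsion.

\begin{theorem}[Lev {\cite[Theorem~1]{b:l}}]\label{t:lev}
Suppose that a finite set $A\seq G$ is not contained in a union of fewer than
$n$ cosets of a finite subgroup, and that $|2A|<3(1-\frac1n)|A|$. Then
$A\seq P+K$ for an arithmetic progression $P$ and a finite subgroup $K$ with
$(|P|-1)|K|\le|2A|-|A|$.
\end{theorem}

For large $n$, a set with doubling coefficient $\tau<3$ is thus covered by a
coset progression of size $(\tau-1+o(1))|A|$. Once $\tau\ge3$, several
translates of the progression have to be allowed, and the rank has to grow each
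time $\tau$ passes a power of $2$. In this paper we determine what replaces the
constant $\tau-1$, for every $\tau$.

Write $x_+:=\max\{x,0\}$. Given an integer $d\ge1$, let
  $$ \mu(\kap):=\int_0^1(1-\kap t)_+^d\,dt \quad\text{and}\quad
     \nu(\kap):=\int_0^1(2-\kap t)_+^d\,dt,\qquad \kap\ge0. $$
The function $\mu$ decreases continuously from $1$ to $0$. Since
$(2-y)/(1-y)$ increases on $[0,1)$, the quotient $\nu/\mu$ increases strictly
and continuously from $2^d$ to $2^{d+1}$ on $[0,2]$; it equals $2^{d+1}$ for
$\kap\ge2$. For $\tau\ge2$ we take $d:=\lfloor\log_2\tau\rfloor$ and define
  $$ c(\tau):=1/\mu(\kap),\quad\text{where $\kap\in[0,2)$ satisfies }
                                                \nu(\kap)=\tau\mu(\kap). $$
On each interval $[2^d,2^{d+1})$ the function $c$ increases continuously from
$1$ to $2d+2$. Evaluating the integrals gives $c(\tau)=\tau-1$ for
$2\le\tau\le3$, and
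  $$ c(\tau)=(d+1)\Big(2-(2^{d+1}-\tau)^{1/(d+1)}\Big)
                         \quad\text{for}\quad 2^{d+1}-1\le\tau<2^{d+1}. $$

Our main result is the following.

\begin{theorem}\label{t:big}
Let $\tau\ge2$, $d:=\lfloor\log_2\tau\rfloor$, and $\eps>0$. There is
$n=n(\tau,\eps)$ with the following property. Suppose that $A$ is a finite
subset of an abelian group with $|2A|\le\tau|A|$, and that $A$ is not contained
in a union of fewer than $n$ translates of a coset progression of rank $d-1$
and size at most $n|A|$. Then there are a proper coset progression $Q$ of rank
$d$ and a set $S$ with $|S|\le n$ such that
  $$ A\seq S+Q \quad\text{and}\quad |S+Q|=|S||Q|\le(c(\tau)+\eps)|A|. $$
Moreover, $|A\cap(g+Q)|\ge(2^d/\tau-\eps)|Q|$ for some $g\in S$.
\end{theorem}

\begin{remark}
For $d=1$ the covering assumption is that of Theorem~\ref{t:lev}, imposed only
on the subgroups of order at most $n|A|$. It can therefore hold in a finite
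group. It cannot be dropped: a typical subset of density $1/\tau$ of a large
group $(\Z/2\Z)^m$ meets all cosets of all subgroups of bounded index, whereas
$c(\tau)<\tau$.
\end{remark}

All three quantities $c(\tau)$, $2^d/\tau$, and $d$ are optimal.

\begin{example}\label{x:cone}
Let $p$ be a large prime, let $G:=\Z^d\oplus(\Z/p\Z)$, and represent the
residues by the integers $y\in[0,p)$. Consider the cone (truncated if $\kap<1$)
  $$ A:=\{(x,y)\colon x_1,\dots,x_d\ge0,\ \max_jx_j+\kap y<p\}. $$
Reduction modulo $p$ can only decrease $y$, so $\max_jx_j+\kap y<2p$ on $2A$.
Hence $|A|=(\mu(\kap)+o(1))p^{d+1}$ and $|2A|\le(\nu(\kap)+o(1))p^{d+1}$.

A translate of a coset progression of rank $d-1$ projects into a hyperplane of
$\Z^d$. A translate of a coset progression of rank $d$ with $K=\{0\}$ either
does the same, or projects injectively. In all these cases it contains at most
$p^d$ elements of $A$. Thus $A$ satisfies the covering assumption of
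Theorem~\ref{t:big}, and any covering by boundedly many translates of a coset
progression of rank $d$ has $K=\Z/p\Z$. Its size is then at least
$|A+K|=p^{d+1}$. Letting $\nu(\kap)/\mu(\kap)$ approach $\tau$ from below, we
see that $c(\tau)$ cannot be decreased. (For $\tau=2^d$ this is trivial.)
\end{example}

\begin{example}\label{x:slab}
In the same group let $A:=[0,p)^d\times[0,\theta p)$, where $0<\theta\le1$.
Then $|2A|\le2^d\min\{2,1/\theta\}|A|$. Again we must have $K=\Z/p\Z$, so that
$A$ has density at most $\theta+1/p$ on each translate. The choice
$\theta=2^d/\tau$ shows that the density in Theorem~\ref{t:big} is sharp. Small
values of $\theta$ show that at $\tau=2^{d+1}$ rank $d$ no longer suffices,
whatever constant is put in place of $c(\tau)$.
\end{example}

One can also minimize the number of translates rather than their total size. In
rank one we obtain the exact threshold, including its dependence on $n$.

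\begin{theorem}\label{t:number}
There is an absolute constant $C$ with the following property. Let $s\ge1$ be
an integer, let $n\ge Cs^2$, and suppose that a finite subset $A$ of an abelian
group is not contained in a union of fewer than $n$ cosets of a subgroup of
order at most $C|A|$. If
\begin{equation}\label{e:threshold}
  |2A|<\Big(4-\frac2{s+1}-\frac{2s+1}n\Big)|A|,
\end{equation}
then $A$ is covered by at most $s$ translates of a proper coset progression of
rank one, of total size at most $C|A|$.
\end{theorem}

For $s=1$ condition~\eqref{e:threshold} reads $|2A|<3(1-\frac1n)|A|$.

\begin{example}
The set $[0,r)\times[0,s]\seq\Z^2$ with $r>s$ has $n=r(s+1)$ elements, gives
equality in~\eqref{e:threshold}, and is not covered by $s$ parallel lines. For
$s\ge2$, the triangle $\{(x,y)\in\Z^2\colon x,y\ge0,\ x+y<2s\}$ has
$n=s(2s+1)$ elements and $8s^2-2s$ sums. It satisfies~\eqref{e:threshold} but
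requires $2s$ parallel lines, so the condition $n\ge Cs^2$ is of the right
order.
\end{example}

Both theorems are derived from a statement about dense subsets of a box. Let
$G=\Z^d\oplus H$ with $H$ finite, and let $N=(N_1,\dots,N_d)$ be a vector of
positive integers. The \emph{$N$-boxes} are the sets
$\prod_j[x_jN_j,(x_j+1)N_j)\times H$ with $x\in\Z^d$. If $F=q\Z^d\oplus K$,
where $K\le H$ and the positive integer $q$ divides all $N_j$, then the
\emph{$(N,F)$-cells} are the intersections of the $N$-boxes with the
$F$-cosets. They partition $G$ into translates of a proper coset progression of
rank $d$.

\begin{theorem}\label{t:small}
Let $\tau\ge2$, $d:=\lfloor\log_2\tau\rfloor$, and $\alpha,\eps>0$. There is
$l_0=l_0(\tau,\alpha,\eps)$ with the following property. Suppose that $H$ is a
finite abelian group, that $\Pi=[0,l_1)\times\dots\times[0,l_d)\times H$ with
integers $l_j\ge l_0$, and that $A\seq\Pi$ satisfies $|A|\ge\alpha|\Pi|$ and
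$|2A|\le\tau|A|$. Then there are $N$ and $F$ as above, with $N_j\le l_j/2$ for
all $j$, such that
\begin{itemize}
\item[i)] $A$ meets at most $l_0$ of the $(N,F)$-cells, and these have total
  size at most $(c(\tau)+\eps)|A|$;
\item[ii)] on one of them, $A$ has density at least $2^d|A|/|2A|-\eps$.
\end{itemize}
\end{theorem}

The closest earlier results beyond doubling $3$ concern torsion-free groups. By
the Freiman--Bilu theorem \cite{b:b,b:f}, made quantitative by Green and Tao
\cite{b:gt}, a set $A$ of integers with $|2A|\le\tau|A|$ is covered by
$O_\tau(1)$ translates of a progression of rank $\lfloor\log_2\tau\rfloor$ and
size at most $|A|$. Van Hintum and Keevash \cite{b:hk} work in $\Z$ under
essentially the covering assumption of Theorem~\ref{t:big}. They bound the
\emph{number} of translates, optimally in a large range, with cones among the
extremal examples; the size of their progression is $O_\tau(|A|)$ with an
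unspecified constant. For $\tau=2^d+\delta$ with $\delta<1$ they obtain,
extending \cite{b:hst}, a single convex progression of size
$(1+O_d(\delta)+o(1))|A|$. Theorem~\ref{t:big} determines the optimal
\emph{size} of a covering by boundedly many translates, for all $\tau$ and with
torsion allowed.

Jin \cite{b:j} described the large sets of integers with doubling coefficient
slightly above $3$. Eberhard, Green, and Manners \cite[Theorem~6.4]{b:egm}
showed that a set $A\seq\Z$ with $|A-A|\le(4-\delta)|A|$ has density at least
$\frac12+c_0\delta$ on a long progression, with an absolute $c_0>0$. Jing and
Mudgal \cite{b:jm} treated sets of integers with doubling slightly above $4$,
with no covering assumption. The last assertion of Theorem~\ref{t:big} gives
the sharp density for sumsets, in every rank. Finally, Theorem~\ref{t:number}
is a version, for arbitrary abelian groups, of the planar theorem of Stanchescu
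\cite{b:s} and Grynkiewicz and Serra \cite{b:gs}.

\begin{remark}
Where Theorem~\ref{t:lev} applies, it remains the more precise statement. Our
argument gives no reasonable bound for $n(\tau,\eps)$. It also optimizes the
size and the number of translates separately, and we do not determine the least
size of the covering in Theorem~\ref{t:number}.
\end{remark}

The paper is organized as follows. Section~\ref{s:deduct} reduces
Theorems~\ref{t:big} and~\ref{t:number} to Theorem~\ref{t:small}, and
Section~\ref{s:general} gathers the tools. In Sections~\ref{s:basic}
and~\ref{s:weighted} we solve an extremal problem for density functions, which
is where $c(\tau)$ comes from. In Section~\ref{s:proof} we pass from sets to
density functions and prove Theorem~\ref{t:small}. The plan of combining a
Kneser-type inequality on small cells with the Brunn--Minkowski inequality is
taken from \cite{b:egm}. On the cells we use Kneser's theorem in a finite
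quotient group, as is done in \cite{b:l} for the whole set.

\section{Deduction of Theorems~\ref{t:big} and~\ref{t:number} from
  Theorem~\ref{t:small}}\label{s:deduct}

We need two published results. The first is the Green--Ruzsa theorem
\cite{b:gr}. The injectivity in the form below comes from the theorem of Tao
and Vu \cite{b:tv} that a coset progression of bounded rank lies in a
$2$-proper one of no larger rank and of comparable size.

\begin{theorem}[Green--Ruzsa, Tao--Vu]\label{t:gr}
For every $\tau\ge1$ there are $C_0$ and an integer $r$ such that the following
holds. If $A\seq G$ is finite and nonempty with $|2A|\le\tau|A|$, then there
are a finite subgroup $H\le G$, integers $l_1\ge\dots\ge l_r\ge1$, and a
homomorphism $\phi\colon\Z^r\oplus H\to G$ identical on $H$, such that the box
$\Pi_0:=[0,l_1)\times\dots\times[0,l_r)\times H$ has size at most $C_0|A|$, a
translate of $\phi(\Pi_0)$ contains $A$, and $\phi$ is injective on $2\Pi_0$.
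\end{theorem}

As sides of length $1$ are allowed, we can assume $r\ge3+\log_2\tau$. We
translate $A$ and identify it with its preimage in $\Pi_0$; this preserves
$|A|$ and $|2A|$.

Given $d\le r$, choose primes $p_j\in[2l_j,4l_j]$ for $d<j\le r$, and let
  $$ H_d:=(\Z/p_{d+1}\Z)\oplus\dots\oplus(\Z/p_r\Z)\oplus H. $$
The reduction map $\Z^r\oplus H\to\Z^d\oplus H_d$ is injective on $2\Pi_0$.
Hence, still without changing $|A|$ or $|2A|$, we can view $A$ as a subset of
\begin{equation}\label{e:model}
  [0,l_1)\times\dots\times[0,l_d)\times H_d,
\end{equation}
of density at least $\alpha:=4^{-r}C_0^{-1}$.

\begin{proof}[Proof of Theorem~\ref{t:big}]
We can assume that $2^d/\tau-\eps>\frac12$. The set $\phi(\Pi_0)$ is a union of
$l_d\cdots l_r$ translates of a coset progression of rank $d-1$ and size at
most $C_0|A|$. If $n\ge C_0$, then the covering assumption gives
$l_d^{\,r}\ge n$. For large $n$ we can therefore apply Theorem~\ref{t:small} in
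the box~\eqref{e:model}, obtaining $N$ and $F=q\Z^d\oplus K$ with $K\le H_d$.

If $K$ had a nonzero projection to some $\Z/p_j\Z$, this projection would be
onto. Then $A$ would have density at most $l_j/p_j\le\frac12$ on every
$K$-coset, and hence on every cell, contrary to ii). Thus $K\le H$.

Consequently, on a cell meeting $A$ each coordinate with $j>d$ is constant,
with a value in $[0,l_j)$, while each coordinate with $j\le d$ lies in
$[0,l_j+N_j-2]\seq[0,2l_j-2]$. These cells thus lift to disjoint subsets of
$2\Pi_0$, all translates of one proper coset progression of rank $d$. Their
images under $\phi$ form the required covering.
\end{proof}

The second result is an inequality of Grynkiewicz and Serra \cite{b:gs}: if
finite, nonempty sets $X,Y\seq\Z^2$ meet exactly $m'$ and $m$ horizontal lines,
respectively, then
\begin{equation}\label{e:gs}
  |X+Y|\ge\Big(\frac{|X|}{m'}+\frac{|Y|}m-1\Big)(m'+m-1).
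\end{equation}
It holds also in $\Z^r$, for the lines parallel to the first axis: apply the
map $x\mapsto(x_1,x_2+Mx_3+\dots+M^{r-2}x_r)$ with a large integer $M$.

\begin{proof}[Proof of Theorem~\ref{t:number}]
Apply Theorem~\ref{t:gr} with $\tau=4$. Let $B$ be the projection of $A$ to
$\Z^r$, let $k:=|B|$, and let $m$ be the number of lines parallel to the first
axis that meet $B$. Taking $C\ge C_0$, we have $k\ge n$, and it suffices to
show that $m\le s$.

The side $l_3$ is bounded by an absolute constant. Otherwise
Theorem~\ref{t:small}, with $\tau=8$, $d=3$, and $\eps=\frac12$, would give a
cell on which the density of $A$ exceeds $1$. Hence
$Cs^2\le k\le l_1^2l_3^{r-2}$ yields $l_1\ge C_0(s+1)$ if $C$ is large. Since
$ml_1|H|\le C_0|A|\le C_0k|H|$, it follows that
\begin{equation}\label{e:mk}
  m(s+1)\le k.
\end{equation}

Let $\Phi(x):=4-\frac2x-\frac{2x-1}k$. If a nonempty set $X\seq B$ meets $m'$
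of the lines, then by~\eqref{e:gs} and $|X|\le k$,
\begin{align*}
  \frac{|X+B|}{|X|} &\ge (m'+m-1)\Big(\frac1{m'}+\frac1m-\frac1k\Big) \\
     &= \Phi(m)+\frac{(m-m')(m-m'-1)}{mm'}+\frac{m-m'}k \ge \Phi(m).
\end{align*}
Let $B_t$ consist of the points of $B$ over which $A$ has at least $t$
elements. Over every point of $B_t+B$ there are at least $t$ elements of $2A$,
whence
  $$ |2A|\ge\sum_{t\ge1}|B_t+B|\ge\Phi(m)\sum_{t\ge1}|B_t|=\Phi(m)|A|. $$
(The case $m=2$ of this estimate is \cite[Proposition~1]{b:l}.) If $m\ge s+1$,
then by~\eqref{e:mk},
  $$ \Phi(m)-\Phi(s+1)=2(m-s-1)\Big(\frac1{m(s+1)}-\frac1k\Big)\ge0. $$
In view of $k\ge n$, this contradicts~\eqref{e:threshold}.
\end{proof}

\section{General results}\label{s:general}

For a set $X$ in an abelian group, let $\pi(X):=\{g\colon X+g=X\}$.

\begin{theorem}[Kneser \cite{b:k}]\label{t:kneser}
Any finite, nonempty subsets $X,Y$ of an abelian group satisfy
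$|X+Y|\ge|X|+|Y|-|\pi(X+Y)|$.
\end{theorem}

\begin{theorem}[Green's removal lemma \cite{b:g}]\label{t:removal}
For every $\beta>0$ there is $\delta>0$ such that the following holds. If
$X_1,X_2,X_3$ are subsets of a finite abelian group $\Gamma$, and the equation
$x_1+x_2=x_3$ has at most $\delta|\Gamma|^2$ solutions with $x_i\in X_i$, then
all solutions can be destroyed by removing at most $\beta|\Gamma|$ elements
from each $X_i$.
\end{theorem}

The next lemma is a form of the Brunn--Minkowski inequality. The thickening by
unit cubes is as in \cite{b:gt}, and the level-set argument goes back to
Henstock and Macbeath \cite{b:hm}.

\begin{lemma}\label{l:bm}
If $D$ is a finite abelian group and $X,Y\seq\Z^d\oplus D$ are finite and
nonempty, then $Z:=X+Y+\{0,1\}^d$ satisfies
$|Z|^{1/d}\ge|X|^{1/d}+|Y|^{1/d}$.
\end{lemma}

\begin{proof}
For trivial $D$, apply the Brunn--Minkowski inequality to the unions of real
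unit cubes $X+[0,1]^d$ and $Y+[0,1]^d$; their sum has volume $|Z|$.

In general, let $a^d$ and $b^d$ be the sizes of the largest fibers of $X$ and
$Y$ over $D$. For $0<t\le1$, let $I_t\seq D$ be the set over which the fibers
of $X$ have size at least $ta^d$, and define $J_t$ similarly using $Y$ and
$tb^d$. Both sets are nonempty. By the first case, the fibers of $Z$ over
$I_t+J_t$ have size at least $t(a+b)^d$. Hence
  $$ \frac{|Z|}{(a+b)^d}\ge\int_0^1|I_t+J_t|\,dt\ge\int_0^1|I_t|\,dt
                                                        =\frac{|X|}{a^d}. $$
Thus $|X|^{1/d}\le\frac a{a+b}|Z|^{1/d}$, and it remains to add the
corresponding estimate for $Y$.
\end{proof}

Let $\Omega:=\{-1,0,1\}^d$. For $N,\omega\in\Z^d$ we write
$N\omega:=(N_1\omega_1,\dots,N_d\omega_d)$, and
$N\Omega:=\{N\omega\colon\omega\in\Omega\}$. The following lemma supplies long
almost-periods of a sumset. The removal lemma is used in it to pass from
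popular sums to all sums, as in the work of Shao \cite{b:sh}.

\begin{lemma}\label{l:periods}
For every $\gamma>0$ and all positive integers $d,R$ there is $C_1$ with the
following property. Let $A\seq\Pi=[0,l_1)\times\dots\times[0,l_d)\times H$,
where $H$ is finite and all $l_j\ge C_1$. Then there is $M\in\Z^d$ with
$l_j/C_1\le M_j\le l_j/R$ for all $j$, such that for each
$N\in\{M,2M,\dots,RM\}$ some subset $A'\seq A$ satisfies
  $$ |A\stm A'|\le\gamma|\Pi| \quad\text{and}\quad
                            |(2A'+N\Omega)\stm2A|\le\gamma|\Pi|. $$
\end{lemma}

\begin{proof}
The $j$th coordinates of all sets in the statement lie in $[-l_j,3l_j)$. We can
therefore work in the group $\Gamma:=\bigoplus_j(\Z/4l_j\Z)\oplus H$, of order
$4^d|\Pi|$. Take $\delta$ from Theorem~\ref{t:removal} with
$\beta:=12^{-d}\gamma$, and let $\rho:=3^{-d}\delta/2$.

For a character $\chi$ of $\Gamma$, write
$\widehat A(\chi):=\sum_{a\in A}\chi(a)$. By Parseval's identity, at most
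$\rho^{-2}$ characters satisfy $|\widehat A(\chi)|\ge\rho|\Gamma|$; call them
large. By Dirichlet's approximation theorem, there is an integer
$J=J(\rho,d,R)$ such that every $g\in\Gamma$ has a multiple $ig$, with
$1\le i\le J$, for which $|1-\chi(ig)|\le\rho/(dR)$ for all large $\chi$. We
set $C_1:=2RJ$ and apply this to $g=\lfloor l_j/(RJ)\rfloor e_j$, where $e_j$
is the $j$th basis vector. This gives integers $M_j\in[l_j/C_1,l_j/R]$ with
$|1-\chi(M_je_j)|\le\rho/(dR)$ for all large $\chi$.

Fix $N\in\{M,\dots,RM\}$. For $\omega\in\Omega$ we have
$|\widehat A(\chi)||1-\chi(N\omega)|\le2\rho|\Gamma|$, whether $\chi$ is large
or not. Denoting by $r(z)$ the number of pairs $(a,b)\in A^2$ with $a+b=z$, we
get
  $$ \sum_z|r(z)-r(z+N\omega)|^2
       =\frac1{|\Gamma|}\sum_\chi|\widehat A(\chi)|^4|1-\chi(N\omega)|^2
       \le4\rho^2|\Gamma|^3. $$
Let $Z:=\{z\in\Gamma\colon z+N\Omega\not\seq2A\}$. If $z\in Z$, then
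$r(z+N\omega)=0$ for some $\omega\in\Omega$. By the Cauchy--Schwarz inequality,
  $$ \sum_{z\in Z}r(z)\le\sum_{\omega\in\Omega}\sum_z|r(z)-r(z+N\omega)|
                            \le2\cdot3^d\rho|\Gamma|^2=\delta|\Gamma|^2. $$
Apply Theorem~\ref{t:removal} to $A,A,Z$, and let $A'$ be the intersection of
what remains of the two copies of $A$. Then
$|A\stm A'|\le2\beta|\Gamma|\le\gamma|\Pi|$ and
  $$ |(2A'+N\Omega)\stm2A|\le3^d|2A'\cap Z|\le3^d\beta|\Gamma|
                                                    =\gamma|\Pi|. \qedhere $$
\end{proof}

\section{Basic estimates}\label{s:basic}

In this section we fix $b\in(0,2]$ and let $a:=\min\{b,1\}$, so that
$a\le b\le2a$. We assume that $u$ and $U$ are bounded, nonnegative, measurable
functions on $[0,1)$ and $[0,2)$, respectively, with
\begin{equation}\label{e:super}
  U(x+y)\ge u(x)+u(y)\quad\text{whenever}\quad x,y\in[0,1),\ x+y<b.
\end{equation}
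Both estimates below say that the average slope of $U$ is at least that of $u$.
Both become equalities for $u(y)=y$ and $U(y)=y$.

\begin{lemma}\label{l:paths}
If $0<r\le a$ and $r\le R\le\min\{2r,b\}$, then
  $$ \frac1{R^2}\int_0^RU\ge\frac1{r^2}\int_0^ru. $$
\end{lemma}

\begin{proof}
For $R=r$ use the pairs $(0,t)$ in~\eqref{e:super}, and for $R=2r$ the pairs
$(t,t)$. Otherwise let $p:=R-r\in(0,r)$, and write
$I_1:=\int_0^pu$, $I_2:=\int_p^ru$, and $I:=I_1+I_2$. The pairs $(rt,pt)$ with
$0<t<1$ give
  $$ \int_0^RU\ge\frac Rr\,I+\frac Rp\,I_1. $$
Alternatively, we can use the pairs $(0,rt)$, whose sums fill $(0,r)$, and the
pairs $(rt,r-(r-p)t)$, whose sums fill $(r,R)$. This gives
  $$ \int_0^RU\ge I+p\Big(\frac Ir+\frac{I_2}{r-p}\Big)
                                       =\frac Rr\,I+\frac p{r-p}\,I_2. $$
Averaging the two estimates with the weights $p^2/r^2$ and
$1-p^2/r^2=(r-p)R/r^2$, we obtain
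  $$ \int_0^RU\ge\frac Rr\,I+\frac{Rp}{r^2}\,(I_1+I_2)
                                           =\frac{R^2}{r^2}\,I. \qedhere $$
\end{proof}

For $i\in\{1,2\}$ let $w_i(y):=d(i-y)^{d-1}$, $0\le y\le i$; if $d=1$, then
$w_i$ is identically $1$.

\begin{lemma}\label{l:slope}
We have
  $$ \frac{\int_0^bU(y)w_2(y)\,dy}{\int_0^byw_2(y)\,dy}
       \ge\frac{\int_0^au(y)w_1(y)\,dy}{\int_0^ayw_1(y)\,dy}. $$
\end{lemma}

\begin{proof}
We write both sides as averages of the quantities compared in
Lemma~\ref{l:paths}, and then couple the two averages. For $0<t\le i$, consider
the measure on $(0,t]$ with the density $y^2|w_i'(y)|$ and an additional atom
of mass $t^2w_i(t)$ at the point $t$. Its total mass is
$Z_i(t):=2\int_0^tyw_i(y)\,dy$. Dividing by $Z_i(t)$, we get a probability
measure $\lambda_{i,t}$. Integration by parts shows that for any bounded
measurable function $g$,
\begin{equation}\label{e:parts}
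  \frac1{Z_i(t)}\int_0^tgw_i
           =\int\Big(\frac1{y^2}\int_0^yg\Big)\,d\lambda_{i,t}(y).
\end{equation}

Write $\lambda\preceq\lambda'$ if $\lambda((0,x])\ge\lambda'((0,x])$ for all
$x>0$. We claim that
\begin{equation}\label{e:order}
  \lambda_{1,a}\preceq\lambda_{2,a}\preceq\lambda_{2,b}\preceq\lambda_{2,2a}.
\end{equation}
The quantity $\lambda_{2,t}((0,x])$ equals $1$ for $t\le x$, and
$Z_2(t)^{-1}\int_0^xy^2|w_2'(y)|\,dy$ for $t>x$. It is thus nonincreasing in
$t$, which gives the last two relations. In the first relation, for $d=1$ both
sides are the unit mass at $a$. For $d\ge2$, fix $0<x<a$ and let
$\rho:=((2-x)/(1-x))^{d-2}$. Then $|w_2'|\le\rho|w_1'|$ on $(0,x]$, while
$|w_2'|\ge\rho|w_1'|$ on $(x,a)$ and $w_2(a)\ge\rho w_1(a)$. Hence the share of
the total mass lying in $(0,x]$ is no larger for $i=2$ than for $i=1$. This
proves~\eqref{e:order}.

For $0<\xi<1$, let $r(\xi)$ and $R(\xi)$ be the least $x$ with
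$\lambda_{1,a}((0,x])\ge\xi$ and with $\lambda_{2,b}((0,x])\ge\xi$,
respectively. If $\xi$ is uniformly distributed, then $r(\xi)$ and $R(\xi)$
have the distributions $\lambda_{1,a}$ and $\lambda_{2,b}$. Since
$w_2(2y)=2^{d-1}w_1(y)$, the measure $\lambda_{2,2a}$ is the image of
$\lambda_{1,a}$ under $y\mapsto2y$. Therefore~\eqref{e:order} yields
  $$ r(\xi)\le R(\xi)\le2r(\xi). $$
It remains to apply Lemma~\ref{l:paths} to $r(\xi)$ and $R(\xi)$, integrate
over $\xi$, and use~\eqref{e:parts}.
\end{proof}

\section{The weighted case}\label{s:weighted}

We now show that the cones of Example~\ref{x:cone} are extremal in a weighted
version of the problem. In the application, $E$ indexes the cells meeting $A$,
while $f$ and $h$ approximate the densities of $A$ and $2A$ on the cells. Notice
that $f$ is allowed to vanish on a part of $E$.

\begin{proposition}\label{p:weighted}
Let $\Lambda=\Z^d\oplus D$ with $D$ finite abelian, and let $E\seq\Lambda$ be
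finite and nonempty. Suppose that $f\colon E\to[0,1]$ has maximum $\theta>0$,
that $h\colon\Lambda\to[0,1]$ is finitely supported, and that
\begin{equation}\label{e:fh}
  h(x+y+\omega)\ge\min\{1,f(x)+f(y)\},\qquad x,y\in E,\ \omega\in\{0,1\}^d.
\end{equation}
If $\kap\ge0$ is defined by $\sum f=\mu(\kap)|E|$, then
  $$ \sum h\ge\nu(\kap)|E| \quad\text{and}\quad
                        \sum h\ge2^d\min\{2,1/\theta\}\sum f. $$
\end{proposition}

\begin{proof}
For $y\in[0,1)$, let $u(y)$ be the $\lceil(1-y)^d|E|\rceil$th largest value of
$f$, counting multiplicities. For $y\in[0,2)$, let $U(y)$ be the
$\lceil(2-y)^d|E|\rceil$th largest value of $h$. Both functions are
nondecreasing, and a change of variables gives
\begin{equation}\label{e:masses}
  \int_0^1uw_1=\frac1{|E|}\sum f=\mu(\kap),\qquad
  \int_0^2Uw_2\le\frac1{|E|}\sum h.
\end{equation}
For $x,y\in[0,1)$, the subsets of $E$ on which $f\ge u(x)$ and $f\ge u(y)$ have
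at least $(1-x)^d|E|$ and $(1-y)^d|E|$ elements. By Lemma~\ref{l:bm}
and~\eqref{e:fh}, we have $h\ge\min\{1,u(x)+u(y)\}$ at no fewer than
$(2-x-y)^d|E|$ points; that is,
\begin{equation}\label{e:uU}
  U(x+y)\ge\min\{1,u(x)+u(y)\}.
\end{equation}
In particular, $U(2y)\ge\min\{2,1/\theta\}\,u(y)$. Since
$\int_0^2Uw_2=2^d\int_0^1U(2y)w_1(y)\,dy$, the second assertion follows.

For the first assertion, let $b$ be the infimum of all $y$ with $U(y)=1$, and
$b:=2$ if there are none. If $b=0$, then $\int_0^2Uw_2=2^d\ge\nu(\kap)$ and we
are done. Let thus $b>0$. Then $f$ is not identically $1$, so that $\kap>0$,
and~\eqref{e:uU} implies~\eqref{e:super}. With $a:=\min\{b,1\}$, set
  $$ \sigma:=\frac{\int_0^au(y)w_1(y)\,dy}{\int_0^ayw_1(y)\,dy},\qquad
     V(y):=\begin{cases}\sigma y&\text{if }0\le y<b,\\
                        1&\text{if }b\le y<2.\end{cases} $$
From $u\le1$ and from Lemma~\ref{l:slope}, respectively,
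\begin{equation}\label{e:V}
  \int_0^1Vw_1\ge\mu(\kap)\quad\text{and}\quad\int_0^2Vw_2\le\int_0^2Uw_2.
\end{equation}

We compare $V$ with $V_\kap(y):=\min\{1,y/\kap\}$. By Fubini's theorem,
$\int_0^1V_\kap w_1=\mu(\kap)$ and $\int_0^2V_\kap w_2=\nu(\kap)$. There is
$y_0\in[0,2]$ such that $V<V_\kap$ on $(0,y_0)$ and $V\ge V_\kap$ on $[y_0,2)$:
take $y_0=0$ if $\sigma\kap\ge1$, and $y_0=\min\{b,1/\sigma\}$ otherwise, with
$1/0=\infty$. The first inequality in~\eqref{e:V} forces $y_0<1$. As $w_2/w_1$
is nondecreasing on $[0,1)$,
  $$ \int_0^2(V-V_\kap)w_2\ge\int_0^1(V-V_\kap)w_2
       \ge\frac{w_2(y_0)}{w_1(y_0)}\int_0^1(V-V_\kap)w_1\ge0. $$
Together with~\eqref{e:masses} and~\eqref{e:V}, this gives
$\sum h\ge\nu(\kap)|E|$.
\end{proof}

\section{Proof of Theorem~\ref{t:small}}\label{s:proof}

Let $G:=\Z^d\oplus H$, and let $m$ be an integer, large in terms of $\tau$,
$\alpha$, and $\eps$. We call a quantity \emph{bounded} if it is bounded in
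terms of $d$ and $m$; the constants implied by the $O$-notation depend on $d$
only. We construct functions satisfying~\eqref{e:fh} which account for $A$ and
$2A$ up to $O(|\Pi|/m)$ elements.

\subsection{The choice of the cells}
Let $k:=2^dm^4$ and $q_i:=(m!)^i$. Taking $l_0$ large enough, we apply
Lemma~\ref{l:periods} with $\gamma:=m^{-2}$ and $R:=q_km^{2k}$ to get a vector
$M$. Set
  $$ W_i:=q_km^{2(k-i)}M,\qquad 0\le i\le k. $$
For $i<k$, let $A_i'\seq A$ be the subset which the lemma associates with the
vector $W_i/m=mW_{i+1}$. Let $\Pi^*$ be the union of the $W_0$-boxes meeting
$\Pi$. Then $|\Pi^*|\le2^d|\Pi|$, and $\Pi^*$ is a union of a bounded number of
$M$-boxes.

We define subgroups $F_i=q_i\Z^d\oplus K_i$ inductively, starting with
$K_0:=H$. Given $F_i$ with $i<k$, call a $(W_i/m,F_i)$-cell $Q\seq\Pi^*$
\emph{deficient} if there is a subgroup $L\le F_i$ of index at most $m$, one of
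whose cosets meets $Q$ but not $A_i'\cap Q$. Choose one such $L$ for every
deficient cell, and let $K_{i+1}$ be the intersection of $K_i$ with all the
subgroups chosen. Each of them contains $m!\,g$ for all $g\in F_i$, and hence
contains $F_{i+1}$. If $[G:F_i]$ is bounded, then so is the number of cells in
$\Pi^*$, and therefore so is $[G:F_{i+1}]$. Thus all these indices are bounded.

The partitions of $\Pi^*$ into $(W_i,F_i)$-cells, $0\le i\le k$, successively
refine each other. Let $\psi_i$ be the function on $\Pi^*$ whose value on each
$(W_i,F_i)$-cell is the density of $A$ on that cell. With norms taken with
respect to the counting measure, orthogonality gives
$\sum_{i<k}\|\psi_{i+1}-\psi_i\|_2^2\le|A|$. Hence there is $i<k$ with
  $$ \|\psi_{i+1}-\psi_i\|_1\le(|\Pi^*||A|/k)^{1/2}\le|\Pi|/m^2. $$

We fix this $i$ and let $N:=W_i/m$, $F:=F_i$, $A':=A_i'$, and $\psi:=\psi_i$.
Notice that $N_j\le l_j/m$. From now on, a \emph{cell} is an $(N,F)$-cell, a
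\emph{block} is a $(W_i,F_i)$-cell, and a \emph{grain} is a
$(W_{i+1},F_{i+1})$-cell. Every block consists of $m^d$ cells, and every cell
is a union of grains. Let $\psi'$ be the function on $\Pi^*$ whose value on
each grain is the density of $A'$ on that grain. Since
$\|\psi_{i+1}-\psi'\|_1=|A\stm A'|$, we have
\begin{equation}\label{e:close}
  \|\psi-\psi'\|_1\le2|\Pi|/m^2.
\end{equation}

\subsection{The density functions}
A cell is determined by an $N$-box and an $F$-coset. We accordingly denote the
cells by $Q_x$, with $x$ in the group $\Lambda:=\Z^d\oplus(G/F)$. The lattice
$\Delta:=\{N\omega\colon\omega\in\Z^d\}$ is contained in $q_k\Z^d\le F_{i+1}$.
Each cell is a system of representatives modulo $\Delta$ for an $F$-coset, and
so has $v:=|F/\Delta|$ elements. Moreover,
\begin{equation}\label{e:carry}
  Q_{x+\omega}=Q_x+N\omega\ \ (\omega\in\Z^d),\qquad
  Q_x+Q_y\seq\bigcup_{\omega\in\{0,1\}^d}Q_{x+y+\omega}.
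\end{equation}

Let $E:=\{x\in\Lambda\colon A\cap Q_x\ne\varnothing\}$; this set has bounded
size. For $Q_x\seq\Pi^*$, let $\delta(x)$ be the constant value of $\psi$ on
$Q_x$, and let $e(x)$ be the average of $|\psi-\psi'|$ over $Q_x$. Call
$Q_x\seq\Pi^*$ \emph{inner} if all cells $Q_{x+\omega}$ with $\omega\in\Omega$
lie in the same block. We define
  $$ f(x):=\Big(\delta(x)-m\sum_{\omega\in\Omega}e(x+\omega)-\frac dm\Big)_+ $$
if $Q_x$ is inner, and $f(x):=0$ otherwise. Finally, let
  $$ B:=2A\cup(2A'+N\Omega)\quad\text{and}\quad h(z):=|B\cap Q_z|/v. $$

\begin{claim}\label{m:good}
If $f(x)>0$, then $|A'\cap Q_x|\ge(f(x)+1/m)v$, and $Q_x$ is not deficient.
\end{claim}

\begin{proof}
The size of $A'\cap Q_x$ is the sum of $\psi'$ over $Q_x$. This is at least
$(\delta(x)-e(x))v$, giving the first assertion. Suppose that $Q_x$ is
deficient, and let $L$ be the subgroup chosen for it. As
$\Delta\le F_{i+1}\le L$, the $L$-coset missing $A'\cap Q_x$ meets $Q_x$ in a
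union of grains of total size $v/[F:L]\ge v/m$. On these grains $\psi'$
vanishes. Hence $e(x)\ge\delta(x)/m$, and so $f(x)=0$.
\end{proof}

In particular, $f$ is supported on $E$, and $v\sum f\le|A|$. On the other hand,
$v\sum\delta(x)=|A|$, the cells which are not inner fill at most a share $2d/m$
of $\Pi^*$, and $v\sum e(x)\le2|\Pi|/m^2$ by~\eqref{e:close}. Recalling also
the choice of $A'$, we obtain
\begin{equation}\label{e:sums}
  |A|-O(|\Pi|/m)\le v\sum f\le|A|,\qquad v\sum h=|B|\le|2A|+|\Pi|/m^2.
\end{equation}

\begin{claim}\label{m:fh}
The functions $f$ and $h$ satisfy~\eqref{e:fh}.
\end{claim}

\begin{proof}
Fix $x,y\in E$ and $\omega\in\{0,1\}^d$, and let $z:=x+y+\omega$. There is
nothing to prove if $f(x)=f(y)=0$, so by symmetry we assume that $f(x)>0$.

Suppose first that $f(y)=0$, and pick $a\in A\cap Q_y$. The set $Q_z-a$ is the
intersection of the $F$-coset of $Q_x$ with a translate of an $N$-box. It lies
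in the union of the cells $Q_{x+\omega'}$ with $\omega'\in\Omega$, and on this
union $\psi=\delta(x)$, as $Q_x$ is inner. Any translate of an $N$-box contains
at least $(m-1)^d$ of the $W_{i+1}$-boxes. Therefore $Q_z-a$ contains a union
of grains $T$ with $|T|\ge(1-d/m)v$. Since $a+(A'\cap T)\seq2A\cap Q_z$, we get
  $$ h(z)\ge\frac1v\sum_{g\in T}\psi'(g)
       \ge\Big(1-\frac dm\Big)\delta(x)-\sum_{\omega'\in\Omega}e(x+\omega')
       \ge f(x). $$

Suppose now that $f(y)>0$, and let $X$ and $Y$ be the images of $A'\cap Q_x$
and $A'\cap Q_y$ in $G/\Delta$. By~\eqref{e:carry}, each element of $X+Y$ has a
representative in $(2A'+N\Omega)\cap Q_z$. Thus $h(z)\ge|X+Y|/v$. As $X+Y$ lies
in a coset of $F/\Delta$, we have $\pi(X+Y)=L/\Delta$ with $\Delta\le L\le F$.
If $[F:L]\le m$, then $X+L/\Delta$ is a full coset of $F/\Delta$, because $Q_x$
is not deficient; hence $|X+Y|=v$ and $h(z)=1$. Otherwise, by
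Theorem~\ref{t:kneser} and Claim~\ref{m:good},
  $$ |X+Y|\ge|X|+|Y|-v/m\ge(f(x)+f(y))v. \qedhere $$
\end{proof}

\subsection{Completion of the proof}
Since $|\Pi|\le|A|/\alpha$, for large $m$ the estimates~\eqref{e:sums} give
$\sum f>0$ and
  $$ \tau':=\frac{\sum h}{\sum f}
        \le\Big(1+O\Big(\frac1{\alpha m}\Big)\Big)\frac{|2A|}{|A|}. $$
In particular, $\tau'<2^{d+1}$. By Claim~\ref{m:fh} we can apply
Proposition~\ref{p:weighted}. Its first assertion gives
$2^d\le\nu(\kap)/\mu(\kap)\le\tau'$, whence $\kap<2$ and
$1/\mu(\kap)\le c(\tau')$. The cells meeting $A$ thus have total size
  $$ v|E|=\frac{v\sum f}{\mu(\kap)}\le c(\tau')|A|. $$
As $c$ is increasing and continuous on $[2^d,2^{d+1})$, this is at most
$(c(\tau)+\eps)|A|$ if $m$ is large. Since $|E|$ is bounded, this proves i).

The second assertion of the proposition gives $2^d\min\{2,1/\theta\}\le\tau'$,
where $\theta=\max f$. In view of $\tau'<2^{d+1}$, for large $m$ we conclude
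that
  $$ \theta\ge\frac{2^d}{\tau'}\ge\frac{2^d|A|}{|2A|}-\eps. $$
By Claim~\ref{m:good}, the density of $A$ on a cell where $f$ attains its
maximum is at least $\theta$. This proves ii), and with it the theorem. \qed

\end{document}
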